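\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathscr F}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\textbf{A threshold result for isoperimetric sets\\ in the family of Gaussian slabs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the slab $[0,T]\times\R^{n-1}$ with the product of the uniform and the Gaussian measures. E.~Milman proved that its isoperimetric problem is solved by horizontal half-spaces, Gaussian unduloids or vertical half-spaces. He left open which of them occur when $\sqrt{2\pi}<T\le\pi$, and at which volume the vertical half-spaces take over. We prove that there is a single threshold $T_\star\in(2.58,2.89)$: the two kinds of half-spaces solve the problem for $T\le T_\star$, and all three shapes are needed for $T_\star<T\le\pi$. For $T=\pi$, the horizontal half-space of volume $v\le\frac12$ is a minimizer if and only if $v\le\Phi(-\sqrt3)$, where $\Phi$ is the Gaussian distribution function. We also obtain a formula for the volume of the last transition and its asymptotic behaviour, whose error term is doubly exponentially small in $T$.
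\end{abstract}

\section{Introduction and statement of the result}

The subject of this paper is the isoperimetric problem in the \emph{Gaussian slab} $\G_T=[0,T]\times\R^{n-1}$, $n\ge2$. It carries the Euclidean metric and the probability measure $\frac1T\,dx_1\otimes\gamma^{n-1}$, where $\gamma^{n-1}$ is the standard Gaussian measure. Volume and perimeter are weighted by this measure, and the part of a boundary that lies on the walls is not counted. The \emph{isoperimetric profile} $\I_T(v)$ is the least perimeter of a set of volume $v$. Since $\I_T(v)=\I_T(1-v)$, it is enough to consider $v\le\frac12$. We write
\[
 \varphi(y)=\frac{e^{-y^2/2}}{\sqrt{2\pi}},\qquad \Phi(y)=\int_{-\infty}^y\varphi,\qquad I=\varphi\circ\Phi^{-1}.
\]
By the theorem of Sudakov--Tsirelson \cite{ST} and Borell \cite{Bo}, $I$ is the profile of the Gaussian space.

The slab has two obvious competitors. The \emph{horizontal} half-space $\{x_n\le\Phi^{-1}(v)\}$ has perimeter $I(v)$, and the \emph{vertical} half-space $\{x_1\le Tv\}$ has perimeter $1/T$. For $T>\sqrt{2\pi}$ they tie at the volume $v_c(T)\in(0,\frac12)$ given by $I(v_c)=1/T$. Less obvious competitors are the \emph{Gaussian unduloids}, which are bounded by half a period of an oscillating graph of constant weighted mean curvature. The problem was studied by Milman \cite{Mi}, and what is known can be summarized as follows.
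\begin{itemize}
\item If $T\le\sqrt{2\pi}$ then $\I_T=I$. This follows from a contraction argument, see also \cite{BM}.
\item If $T>\sqrt{2\pi}$ then there are volumes $0\le v_h(T)\le v_v(T)<\frac12$ such that horizontal half-spaces minimize on $(0,v_h]$, unduloids on $(v_h,v_v)$ and vertical half-spaces on $[v_v,\frac12]$. Either of the first two intervals may be empty.
\item If $T>\pi$ then $v_h=0$ and $v_c<v_v\le\frac{\sqrt{2\pi}}{2T}$.
\end{itemize}
Two questions are left open in \cite[\S1.4]{Mi}. The first is what happens for $\sqrt{2\pi}<T\le\pi$, where it is not decided whether any horizontal half-space, or any unduloid, is a minimizer. The second is to determine $v_v(T)$. We answer them in terms of the function
\begin{equation}\label{J}
 J(c,\lambda):=\int_0^1\sqrt{\Bigl(1-\frac{(c+\lambda u)^2}{I(u)^2}\Bigr)_+}\;du
\end{equation}
and the constant $w_\infty:=\sup_{\lambda>0}\frac{1-J(0,\lambda)}{\lambda}$.

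\begin{thmx}\label{A}
There exists $T_\star\in(2.58,2.89)$ such that the following assertions hold.
\begin{enumerate}[$(a)$]
\item If $\sqrt{2\pi}<T\le T_\star$ then $\I_T=\min\{I,1/T\}$ and $v_h=v_v=v_c$.
\item If $T_\star<T\le\pi$ then $\Phi(-\sqrt3)\le v_h<v_c<v_v$. In particular, each of the three shapes is a minimizer on a nondegenerate interval of volumes.
\item $v_h(\pi)=\Phi(-\sqrt3)$.
\item For all $T>\sqrt{2\pi}$,
\begin{equation}\label{vv}
 T\,v_v(T)=\sup_{c\ge0,\ \lambda>0}\frac{1-J(c,\lambda)-cT}{\lambda}.
\end{equation}
This function of $T$ is convex and decreases strictly to $w_\infty$. The supremum that defines $w_\infty$ is attained at a unique point $\lambda_\infty$, and
\[
 \lim_{T\to\infty}\frac1T\log\log\frac1{T\,v_v(T)-w_\infty}=\frac2{\lambda_\infty}.
\]
\end{enumerate}
\end{thmx}

Thus $v_h$ stays above $\Phi(-\sqrt3)\approx0.0416$ up to $T=\pi$ and then jumps to zero. Assertion $(c)$ can also be read as a sharp inequality of Bobkov type \cite{Bb}. Every smooth $u:[0,\pi]\to(0,1)$ with mean value $v\le\Phi(-\sqrt3)$ satisfies
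\[
 I(v)\le\frac1\pi\int_0^\pi\sqrt{I(u)^2+u'^2}\,dx,
\]
and the bound on $v$ cannot be enlarged.

The unduloids are the periodic orbits of a one-parameter family of planar centers, and $J$ is their action. We first show that the whole profile is a Legendre transform of $J$ (Proposition~\ref{dual}). To study $J$ we take our strategy from the work of Rojas and Villadelprat \cite{RV} on critical periods of quadratic centers, which rests on \cite{MRV}; see also \cite{GMV}. There the system is brought to potential form, so that the derivative of the period function is the image of an explicit function by an operator of Abel type. Signs and zeros are then read from the even part of that function, after a Wronskian operator has been passed through the integral. Our centers are not of potential type, but the same structure appears along each ray of the $(c,\lambda)$-plane, and we use it on whole rays rather than near a polycycle. It yields the uniqueness of the threshold, the uniqueness of $\lambda_\infty$ and the lower bound for $T_\star$ (Lemmas \ref{even}, \ref{cheb} and \ref{num}). The constant $\sqrt3$ comes from a different device, a change of variables for Li\'enard equations due to Sabatini \cite{Sa}.

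Among related works, Fusco, Maggi and Pratelli \cite{FMP} treated the product of a whole line with a Gaussian space. Their curved minimizers correspond to the value $c=0$ that appears in $w_\infty$. For Euclidean slabs, Pedrosa and Ritor\'e \cite{PR} discovered that unduloids are minimizers in high dimensions. The stability of Euclidean unduloids is examined in \cite{Ha,KM}.

Section \ref{defs} contains the definitions and the results that we quote. Theorem \ref{A} is proved in Section~\ref{proof}.

\section{Definitions and previous results}\label{defs}

The function $I$ is symmetric about $\frac12$, vanishes at $0$ and $1$, and satisfies $I'(\Phi(y))=-y$ and $II''=-1$. Let $\K$ be the cone of affine functions $\ell(u)=c+\lambda u$ that are non-negative on $[0,1]$. We identify $\ell$ with $(c,\lambda)$. The function $J$ is continuous on $\K$, is invariant under $\ell(u)\mapsto\ell(1-u)$, and $J(0)=1$.

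\begin{defi}
We call $\ell\in\K$ a \emph{chord} if it meets $I$ at two points $0<u_0<u_1<1$. The chords form an open set, which we denote by $\U$.
\end{defi}

Any other element of $\K$ either satisfies $\ell\ge I$, in which case $J(\ell)=0$, or is a non-negative multiple of $u$ or of $1-u$. For $\lambda\ge0$ we have $(c,\lambda)\in\U$ if and only if
\[
 0<c<c_0(\lambda):=\varphi(\lambda)-\lambda\Phi(-\lambda).
\]
The line $c_0(\lambda)+\lambda u$ is tangent to $I$ at $u=\Phi(-\lambda)$, and $c_0'(\lambda)=-\Phi(-\lambda)$.

Given a chord $\ell$, put $C(y):=\ell(\Phi(y))/\varphi(y)$. Then $C\to\infty$ as $|y|\to\infty$, and
\begin{equation}\label{C}
 C'=yC+\lambda .
\end{equation}
At a critical point $C''=C>0$. Hence $C$ has a single critical point $\hat y$, which is its minimum, and $\{C<1\}=(y_0,y_1)$ with $y_i=\Phi^{-1}(u_i)$. By \eqref{C}, the curve $\{\cos\psi=C(y)\}$ is a periodic orbit around the center $(-\lambda,0)$ of the system
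\begin{equation}\label{sys}
 \dot y=\tan\psi,\qquad \dot\psi=-y-\lambda\sec\psi,\qquad |\psi|<\pi/2 .
\end{equation}
Let $(y(x),\psi(x))$, $x\in[0,L]$, be the half of this orbit that goes from $(y_0,0)$ to $(y_1,0)$. Along it $y$ increases, while $\psi$ first increases and then decreases.

\begin{defi}
The \emph{Gaussian unduloid} of the chord $\ell$ is the set $\{x_n\le y(x_1)\}\subset\G_L$. Its width and its unnormalized volume are
\[
 L(\ell)=\int_{y_0}^{y_1}\frac{C\,dy}{\sqrt{1-C^2}},\qquad W(\ell)=\int_0^L\Phi(y(x))\,dx .
\]
\end{defi}

Differentiating $J=\int_{y_0}^{y_1}\varphi\sqrt{1-C^2}\,dy$ gives
\begin{equation}\label{grad}
 \partial_cJ=-L,\qquad \partial_\lambda J=-W\qquad\text{on }\U .
\end{equation}
The unduloid has volume $W/L$. Since $\varphi(y)\sec\psi=\ell(\Phi(y))+\varphi(y)\sin\psi\,\dot y$, its perimeter is
\begin{equation}\label{per}
 \frac1L\int_0^L\varphi(y)\sec\psi\,dx=\ell(W/L)+J(\ell)/L .
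\end{equation}

The next statement is part of \cite[Lemma 1.7 and Theorem 1.8]{Mi}. The unduloids there differ from ours by the reflection $x_1\mapsto T-x_1$.

\begin{thm}[Milman]\label{milman}
If $T\le\sqrt{2\pi}$ then $\I_T=I$. If $T>\sqrt{2\pi}$ then there exist $v_v\in(0,\frac12)$ and $v_h\in[0,v_v]$, both non-increasing in $T$, such that:
\begin{enumerate}[$(a)$]
\item $\I_T=I$ on $(0,v_h]$;
\item for each $v\in(v_h,v_v)$ a Gaussian unduloid of width $T$ is a minimizer, and $\I_T(v)<\min\{I(v),1/T\}$;
\item $\I_T=1/T$ on $[v_v,\frac12]$, and $v_v$ is the least volume at which $\I_T=1/T$.
\end{enumerate}
Moreover $v_h=0$ for $T>\pi$.
\end{thm}

We now introduce the counterparts of the integral operator and of the even part in \cite{MRV,RV}.

\begin{defi}
For a function $f$ on $\K$ we set
\[
 \F[f](\ell):=\int_0^{\pi/2}f(\ell\sec\theta)\cos\theta\,d\theta .
\]
\end{defi}

On each ray of $\K$ this is an operator of Abel type. It preserves inequalities, and it commutes with dilations and hence with Euler differential operators. Let $\Delta(\ell)$ be the length of the interval $\{u:\ell(u)<I(u)\}$. For $C\ge0$, $\sqrt{(1-C^2)_+}$ is the integral of $\cos\theta$ over $\{\theta\in[0,\frac\pi2]:\cos\theta>C\}$. So Fubini's theorem gives
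\begin{equation}\label{abel}
 J=\F[\Delta].
\end{equation}

\begin{defi}
Fix a chord. For $s>C(\hat y)$ let $y_-(s)<\hat y<y_+(s)$ be the two solutions of $C(y)=s$. The \emph{even part} of a continuous function $f$ is
\[
 \mathcal P[f](s):=\frac{f(y_+(s))}{|C'(y_+(s))|}+\frac{f(y_-(s))}{|C'(y_-(s))|}.
\]
\end{defi}

Taking $s=C(y)$ as the variable on each side of $\hat y$, we get
\begin{equation}\label{evenint}
 \int_0^Lf(y(x))\,dx=\int_{C(\hat y)}^1\mathcal P[f](s)\,\frac{s\,ds}{\sqrt{1-s^2}} .
\end{equation}

Finally, we shall need a classical property of Mills' ratio \cite{Sm}.

\begin{lem}[Sampford]\label{samp}
The function $\beta(y)=\varphi(y)/\Phi(y)$ is strictly convex, and $-1<\beta'<0$.
\end{lem}

\section{Proof of Theorem A}\label{proof}

We begin with the behaviour of the unduloids near the outer boundary $\{c=0\}$ of the period annulus.

\begin{lem}\label{outer}
The following holds.
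\begin{enumerate}[$(a)$]
\item $L(c,\lambda)=\frac\lambda2\log\log\frac1c+O(1)$ as $c\to0^+$, uniformly for $\lambda$ in compact subsets of $(0,\infty)$.
\item $W(\ell)\to0$ as $\ell\to0$ through chords with $\lambda\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda\ge0$ and $R>\sqrt2\lambda$. By \eqref{sys}, $\dot\psi\ge R-\sqrt2\lambda$ wherever $y\le-R$ and $\psi\le\frac\pi4$. Since $\psi$ has only one increasing stretch,
\begin{equation}\label{angle}
 \bigl|\{x: y(x)\le-R,\ \psi(x)\le\tfrac\pi4\}\bigr|\le\frac{\pi}{4(R-\sqrt2\lambda)} .
\end{equation}

$(a)$ Write $C=\lambda M+c/\varphi$ with $M=\Phi/\varphi$. Recall that $M'>0$, and that $M(y)=|y|^{-1}+O(|y|^{-3})$ as $y\to-\infty$. Fix $R>0$ such that $\lambda M(-R)\le\frac14$ for all the $\lambda$ under consideration. As $c\to0$ we have $y_0\to-\infty$ and $c=\varphi(y_0)(1-\lambda M(y_0))$. Therefore $\log\log\frac1c=2\log|y_0|+O(1)$.

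We split the integral that defines $L$ into three parts. The interval $[-R,y_1]$ contributes $O(1)$, because $y_1$ is bounded and $C\to\lambda M$ in $\mathscr C^1$ on compact sets. The interval $[y_0,y_0+1]$ contributes $O(1)$ by \eqref{angle}, because $dx\le dy$ where $\psi\ge\frac\pi4$. On $[y_0+1,-R]$ we have, for $c$ small,
\[
 \frac c{\varphi(y)}\le\frac{\varphi(y_0)}{\varphi(y)}\le e^{-|y_0|(y-y_0)/2}\le\frac14 .
\]
There $C\le\frac12$, so that $C\le C/\sqrt{1-C^2}\le C+C^3$. Hence this interval contributes $\lambda\log|y_0|+O(1)$, and $(a)$ follows.

$(b)$ Fix $R>2$. Where $y\ge R$ we have $\dot\psi\le-R$, so this part contributes at most $\frac\pi{2R}$ to $W$. Since $C\to0$ uniformly on $[-R,R]$, the part where $y\le R$ and $\psi\le\frac\pi4$ eventually lies in $\{y\le-R\}$. By \eqref{angle} it then contributes at most $\frac\pi{4(R-1)}$. The rest contributes $\int\Phi\cot\psi\,dy$ over a subset of $(-\infty,R]$ on which $\cot\psi\le1$, and this tends to $0$ by dominated convergence. Letting $R\to\infty$ proves $(b)$.
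\end{proof}

\begin{prop}\label{dual}
For all $T>0$ and $v\in(0,1)$,
\begin{equation}\label{formula}
 T\,\I_T(v)=\min_{\ell\in\K}\bigl\{J(\ell)+T\ell(v)\bigr\}.
\end{equation}
Let us say that $\ell$ is \emph{optimal} for $(T,v)$ if it attains this minimum. An optimal $\ell$ is either $0$, or the tangent to $I$ at $v$, or a chord with $L=T$ and $W=Tv$. If $v<\frac12$ then every optimal chord has $\lambda>0$.
\end{prop}

\begin{proof}
The function $E(\ell)=J(\ell)+T\ell(v)$ is continuous and coercive on $\K$, so it attains its minimum at some $\ell$. We go through the possible cases.

If $\ell$ is a chord then $L=T$ and $W=Tv$ by \eqref{grad}. By \eqref{per}, $E(\ell)/T$ is then the perimeter of an unduloid of volume $v$ in $\G_T$. If $\ell\ge I$ then $E(\ell)=T\ell(v)$. This forces $\ell$ to be the tangent at $v$, and $E(\ell)/T=I(v)$. If $\ell=0$ then $E(\ell)/T=1/T$. The case $\ell=\lambda u$ with $\lambda>0$ cannot occur, since $\partial_cE=T-L<0$ for small $c>0$ by Lemma \ref{outer}. The case $\ell=\lambda(1-u)$ is excluded by symmetry.

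In every case $\min E/T$ is the perimeter of a set of volume $v$, so $\min E\ge T\I_T(v)$. Conversely, by Theorem \ref{milman}, $\I_T(v)$ is the perimeter of a half-space or of an unduloid, and each of these perimeters is a value of $E/T$. This proves \eqref{formula}.

Replacing $\ell(u)$ by $\ell(1-u)$ adds $T\lambda(1-2v)$ to $E$. So $\lambda\ge0$ for an optimal $\ell$ when $v<\frac12$. A chord with $\lambda=0$ has $W/L=\frac12$ by symmetry, and the last assertion follows.
\end{proof}

By \eqref{formula}, $T\I_T(v)$ is a concave function of $(T,Tv)$, so it is continuous in $(T,v)$. Also, $\I_T(v)$ is non-increasing in $T$. Being concave and symmetric in $v$, it is non-decreasing on $(0,\frac12]$. Taking $T=\sqrt{2\pi}$ and $v=\Phi(-\lambda)$ in \eqref{formula}, we obtain
\begin{equation}\label{bob}
 J(c,\lambda)\ge\sqrt{2\pi}\,\bigl(c_0(\lambda)-c\bigr)\qquad\text{for } c,\lambda\ge0 .
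\end{equation}

The next lemma bounds the period function of \eqref{sys} on the whole period annulus. The substitution in its proof is Sabatini's \cite{Sa}, written as a linear second order equation.

\begin{lem}\label{period}
The following holds for chords with $\lambda\ge0$.
\begin{enumerate}[$(a)$]
\item If $\lambda\ge\sqrt3$ then $L>\pi$. If $0<\lambda<\sqrt3$ then $L>\pi\,\dfrac{2\sqrt3\,\lambda}{3+\lambda^2}$.
\item $L(\ell)\to\pi$ as $\ell$ tends to a tangent line of $I$. If $\lambda<\sqrt3$ then $L(c,\lambda)<\pi$ for all $c$ close enough to $c_0(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
From \eqref{sys} we get $\ddot\psi+\lambda\sec\psi\tan\psi\,\dot\psi+\tan\psi=0$. Define
\[
 N(\psi)=\int_0^\psi s\sec s\tan s\,ds,\qquad B(\psi)=\frac{N(\psi)}{\psi^2},\qquad X(x)=\psi(x)\exp\Bigl(\lambda\int_0^xB(\psi)\,dx\Bigr).
\]
Since $2B+\psi B'=\sec\psi\tan\psi$, differentiating twice gives
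\[
 \ddot X+q(\psi)X=0,\qquad\text{where } q(\psi)=\frac{\tan\psi}{\psi}-\lambda^2B(\psi)^2 .
\]
The function $X$ is positive on $(0,L)$ and vanishes at both endpoints. By Sturm's comparison theorem, $L>\pi/\omega$ if $q(\psi(x))<\omega^2$ on $(0,L)$, and $L<\pi/\omega$ if $q(\psi(x))>\omega^2$ there. Now
\[
 q(\psi)=1+\tfrac19(3-\lambda^2)\psi^2+O(\psi^4),
\]
and $\max\psi\to0$ as $\ell$ tends to a tangent line. This proves $(b)$.

For $(a)$ we use two lower bounds for $N$ on $(0,\frac\pi2)$. First, $s\sec s>\tan s$ gives $N>\tan\psi-\psi$. Second,
\[
 (3N-\psi^2\tan\psi)'=\psi\sec^2\psi\,(3\sin\psi-\sin2\psi-\psi).
\]
The last factor vanishes at $0$ and has derivative $(1-\cos\psi)(1+4\cos\psi)>0$, so $3N>\psi^2\tan\psi$. Put $t=\frac{\tan\psi}\psi-1>0$. Multiplying the two bounds gives $3B^2>t(1+t)$. For $\lambda>0$ it follows that
\[
 q<(1+t)\Bigl(1-\frac{\lambda^2}3\,t\Bigr).
\]
The right-hand side is at most $1$ if $\lambda^2\ge3$, and it is always at most $\frac{(3+\lambda^2)^2}{12\lambda^2}$. This proves $(a)$.
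\end{proof}

\begin{lem}\label{compact}
Let $v_i\to v\in(0,\frac12)$ and let $\ell_i$ be an optimal chord for $(T,v_i)$. Then a subsequence converges to some $\ell$ that is optimal for $(T,v)$. Either $\ell$ is a chord, or $T=\pi$ and $\ell$ is the tangent at $v$.
\end{lem}

\begin{proof}
The sequence is bounded because $T\ell_i(v_i)\le1$, and any limit point $\ell$ is optimal by continuity. Since $W(\ell_i)=Tv_i$ does not tend to $0$, Lemma \ref{outer}$(b)$ shows that $\ell\ne0$. If $\ell$ is the tangent at $v$ then $T=\lim L(\ell_i)=\pi$ by Lemma \ref{period}$(b)$.
\end{proof}

The following result is the reason why there is only one threshold.

\begin{lem}\label{even}
Every chord with $\lambda>0$ satisfies $W/L>\Phi(\hat y)$. Consequently $\ell/I$ is strictly increasing in a neighbourhood of $W/L$.
\end{lem}

\begin{proof}
By \eqref{evenint} it suffices to show that $\mathcal P[\Phi-\Phi(\hat y)]>0$. Write $y_\pm(s)=m(s)\pm d(s)$ and $z(s)=m(s)+\lambda/s$. By \eqref{C}, $C'(y_\pm)=s(z\pm d)$. Hence $|z|<d$ and
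\[
 m'=\frac1{2s}\Bigl(\frac1{z+d}+\frac1{z-d}\Bigr)=-\frac{z}{s(d^2-z^2)},\qquad z'=m'-\frac\lambda{s^2}.
\]
Thus $z'<0$ wherever $z\ge0$. Moreover $z\to0$ as $s\downarrow C(\hat y)$, again by \eqref{C}. If $z(s_1)\ge0$ for some $s_1$, then $z$ would be positive and decreasing on $(C(\hat y),s_1)$, which contradicts this limit. So $z<0$ and $m'>0$, and therefore $\hat y<m<0$.

From $z<0$ we get $|C'(y_+)|<|C'(y_-)|$. From $m<0$ we get $\varphi(m+r)>\varphi(m-r)$ for $r>0$, and so
\[
 \Phi(y_+)+\Phi(y_-)>2\Phi(m)>2\Phi(\hat y).
\]
Altogether,
\[
 \frac{\Phi(y_+)-\Phi(\hat y)}{|C'(y_+)|}>\frac{\Phi(\hat y)-\Phi(y_-)}{|C'(y_-)|},
\]
which is the desired inequality. The last assertion holds because $\ell/I=C\circ\Phi^{-1}$ and $C$ increases to the right of $\hat y$.
\end{proof}

We turn to the ray $\{c=0\}$. Put $j(\lambda):=J(0,\lambda)$ and $g(\lambda):=(1-j(\lambda))/\lambda$.

\begin{lem}\label{cheb}
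The function $g$ attains its supremum $w_\infty$ on $(0,\infty)$ at exactly one point $\lambda_\infty$.
\end{lem}

\begin{proof}
Let $\delta(\beta)$ be the value of $\Delta$ at the line $u\mapsto\beta u$. Then $\delta(\beta(y))=\Phi(y)$, where $\beta(y)=\varphi(y)/\Phi(y)$. Set $p=y+\beta$ and $k=\beta p$. Differentiating with respect to $y$,
\[
 \beta'=-k,\qquad p'=1-k,\qquad pk'=k(1-k-p^2).
\]
By Lemma \ref{samp}, $p$ is positive and increasing and $k$ is strictly decreasing. Clearly $k\to0$ as $y\to+\infty$. The chain rule gives
\[
 \delta'(\beta)=-\frac{\Phi(y)}p,\qquad \delta''(\beta)=\frac{\Phi(y)(2k-1)}{\beta p^3}.
\]
Let $\bar y$ be the point where $k=\frac12$, and let $\bar\beta=\beta(\bar y)$. Then $\delta''<0$ on $(0,\bar\beta)$ and $\delta''>0$ on $(\bar\beta,\infty)$.

We claim that $\delta''$ is increasing on $(0,\bar\beta)$. This means that $\Phi(1-2k)/(\beta p^3)$ increases with $y$ for $y>\bar y$. The factor $1-2k$ increases, and
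\[
 \Bigl(\log\frac\Phi{\beta p^3}\Bigr)'=\frac hp,\qquad\text{where } h=p^2+4k-3 .
\]
Since $\beta(\frac12)=0.509\ldots>\frac12$, we have $p(\frac12)>1$ and $k(\frac12)>\frac12$. So $\bar y>\frac12$ and $h(\bar y)=p(\bar y)^2-1>0$. At a first zero of $h$ to the right of $\bar y$ we would have
\[
 ph'=2p^2(1-3k)+4k(1-k)=2(1-2k)(3-5k)>0,
\]
which is impossible. Hence $h>0$ on $[\bar y,\infty)$ and the claim follows.

The functions $\delta$, $\delta'$ and $\delta''$ decay faster than any power of $\beta$ at infinity. So we may pass the Euler operator $\lambda^2\partial_\lambda^2$ through $\F$ in \eqref{abel}, which yields
\[
 j''(\lambda)=\int_1^\infty\frac{\delta''(\lambda s)}{\sqrt{s^2-1}}\,ds .
\]
This is positive for $\lambda\ge\bar\beta$. For $\lambda<\bar\beta$ it equals
\[
 \int_1^\infty\frac{\min\{\delta''(\lambda s),0\}}{\sqrt{s^2-1}}\,ds+\int_{\bar\beta}^\infty\frac{\delta''(\beta)}{\sqrt{\beta^2-\lambda^2}}\,d\beta ,
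\]
and both terms increase strictly with $\lambda$. Therefore $j''$ has at most one zero, at which it changes from negative to positive.

The Wronskian of the pair $(\lambda,1-j)$ is $\lambda^2g'$, and its derivative is $-\lambda j''$. So this Wronskian is either strictly decreasing, or first strictly increasing and then strictly decreasing. On the other hand, by \eqref{abel},
\[
 g(\lambda)=\int_0^{\pi/2}\chi(\lambda\sec\theta)\,d\theta,\qquad\text{where }\chi(\beta)=\frac{1-\delta(\beta)}\beta=\frac{\Phi(y)\Phi(-y)}{\varphi(y)} .
\]
The function $\chi$ is positive and bounded, and tends to $0$ at both ends. So the same is true of $g$. Consequently $\{g'>0\}$ is a bounded interval $(0,\lambda_\infty)$, and $g'<0$ on $(\lambda_\infty,\infty)$.
\end{proof}

The last lemma provides the enclosure of $T_\star$. It only requires tabulated values of $\varphi$ and $\Phi$.

\begin{lem}\label{num}
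The following holds.
\begin{enumerate}[$(a)$]
\item If $v=\Phi(-\frac14)$ then $J(\ell)+\ell(v)/I(v)\ge1$ for all $\ell\in\K$.
\item $w_\infty>0.86$.
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ Here $v=0.401293\ldots$, $I(v)=0.386668\ldots$ and $I'(v)=\frac14$. Write
\[
 \frac{I(u)}{I(v)}=1+\frac{u-v}{4I(v)}-\kappa(u)(u-v)^2,\qquad\text{so that}\quad\kappa(u)=\frac1{I(v)}\int_0^1\frac{(1-r)\,dr}{I(v+r(u-v))}.
\]
Since $1/I$ is convex, so is $\kappa$. We have $\kappa(v)<3.35$, $\kappa_0:=\kappa(0)=4.5986\ldots$ and $\kappa_1:=\kappa(1)=3.8697\ldots$ Hence $\kappa\le\kappa_0$ on $[0,v]$ and $\kappa\le\kappa_1$ on $[v,1]$.

Take $\ell\in\K$ with $\rho(\ell):=\ell(v)/I(v)<1$. Write $\{\ell<I\}=(v-a,v+b)$ and $s=a+b=\Delta(\ell)$. Since $\ell\ge I$ at both endpoints of this interval, linear interpolation gives
\[
 1-\rho\le D(a,b):=\frac{\kappa_0a^2b+\kappa_1ab^2}s=\kappa_1ab+(\kappa_0-\kappa_1)\frac{a^2b}s .
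\]
We claim that $D\le1-\cos\frac{\pi s}2$.

Suppose first that $s\le2v$. We have $D\le\bigl(\frac14\kappa_1+\frac4{27}(\kappa_0-\kappa_1)\bigr)s^2<1.076\,s^2$. The function $(1-\cos\frac{\pi s}2)/s^2$ is decreasing, and it exceeds $1.078$ at $s=2v$. So the claim holds in this case.

Suppose now that $s\ge2v$. Then $a\le v\le s/2$, and for fixed $s$ the function $D$ increases with $a$ in this range. Hence $1-D(a,b)\ge1-D(v,s-v)=\frac vs\,Q(s)$, where
\[
 Q(s)=1+\frac{s-v}{4I(v)}-\kappa_1(s-v)^2=(1-s)\bigl(\sigma-\kappa_1(1-s)\bigr),\qquad \sigma=3.987\ldots
\]
Since $\sigma>\kappa_1$, we have $Q(s)\ge\sigma s(1-s)$. Since $v\sigma>1.59>\frac\pi2$, we get $1-D\ge\frac\pi2(1-s)\ge\cos\frac{\pi s}2$. The claim is proved.

Thus $\Delta\ge\frac2\pi\arccos\rho$ wherever $\rho<1$. Applying $\F$, we obtain for $\rho<1$ that
\[
 J\ge\frac2\pi\int_0^{\arccos\rho}\arccos(\rho\sec\theta)\cos\theta\,d\theta=1-\rho .
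\]
The last equality holds because the integral is a quarter of the area of a cap of height $1-\rho$ on the unit sphere. For $\rho\ge1$ there is nothing to prove.

$(b)$ Take $\lambda=\beta(\frac34)=0.38938\ldots$, so that $j(\lambda)=\int_{-\infty}^{3/4}\sqrt{\varphi^2-\lambda^2\Phi^2}\,dy$. The function $\Psi=y\Phi+\varphi$ is a primitive of $\Phi$. By the Cauchy--Schwarz inequality, the integral over a subinterval is at most $\sqrt{[\Phi]^2-\lambda^2[\Psi]^2}$, where brackets denote increments. We cut at the following points; the last row bounds the integral over the subinterval that ends at each of them.
\[
\begin{array}{c|ccccc}
 y&-1&-1/4&1/4&1/2&3/4\\ \hline
 \Phi&0.158655&0.401294&0.598706&0.691462&0.773373\\
 \Psi&0.083315&0.286345&0.536345&0.697797&0.881167\\ \hline
 \text{bound}&0.15531&0.22941&0.17175&0.06821&0.04015
\end{array}
\]
Adding up, $j(\lambda)<0.6649$, and so $g(\lambda)>0.3351/0.3894>0.86$.
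\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
We begin with $(c)$. Put $r=\sqrt3$ and $v_*=\Phi(-r)$, so that $I(v_*)=\varphi(r)=0.0890\ldots$

Let $v\in(v_*,\frac12]$ and write $v=\Phi(-\lambda)$ with $0\le\lambda<r$. For $c$ slightly smaller than $c_0(\lambda)$, \eqref{grad} and Lemma \ref{period}$(b)$ give
\[
 J(c,\lambda)+\pi(c+\lambda v)=\pi I(v)+\int_c^{c_0(\lambda)}\bigl(L(s,\lambda)-\pi\bigr)\,ds<\pi I(v).
\]
Thus $\I_\pi(v)<I(v)$ by \eqref{formula}, and $v_h(\pi)\le v_*$.

Next we show that the tangent at $v_*$ is the only optimal element for $(\pi,v_*)$. The element $0$ is not optimal, because $1>\pi I(v_*)$. An optimal chord would have $L=\pi$, and hence $0<\lambda<r$ by Lemma \ref{period}$(a)$. By \eqref{bob}, and by \eqref{grad} together with Lemma \ref{period}$(a)$, we have $J\ge\pi\vartheta\,(c_0-c)$ for both of the values
\[
 \vartheta=\sqrt{2/\pi}\qquad\text{and}\qquad\vartheta=\frac{2r\lambda}{3+\lambda^2}=1-\frac{(r-\lambda)^2}{3+\lambda^2}.
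\]
Since $\vartheta\le1$, it follows that $J/\pi+\ell(v_*)\ge\vartheta c_0(\lambda)+\lambda v_*$. Recall that $c_0$ is decreasing, and note that $c_0(\frac34)=0.1311\ldots$ If $\lambda\le\frac34$, the first value of $\vartheta$ gives $\vartheta c_0>0.1>I(v_*)$. If $\lambda>\frac34$, the second one gives
\[
 \vartheta c_0(\lambda)+\lambda v_*-I(v_*)=\int_\lambda^r(s-\lambda)\varphi(s)\,ds-\frac{(r-\lambda)^2c_0(\lambda)}{3+\lambda^2}
 \ge(r-\lambda)^2\Bigl(\frac{0.089}2-\frac{0.132}{3.5}\Bigr)>0 .
\]
In both cases the tangent does strictly better than the chord. Hence $\I_\pi(v_*)=I(v_*)<1/\pi$, and Theorem~\ref{milman} shows that $v_*\le v_h(\pi)$. This proves $(c)$.

To define $T_\star$ we evaluate the profile at the volume where the two half-spaces tie. For $v\in(0,\frac12]$ and $T=1/I(v)$, let
\[
 G(v):=T\,\I_T(v)=\min_{\ell\in\K}\Bigl\{J(\ell)+\frac{\ell(v)}{I(v)}\Bigr\}.
\]
The function $G$ is continuous, $G\le1$ and $G(\frac12)=1$. Suppose that $G(v)<1$. Then neither $0$ nor the tangent is optimal, so there is an optimal chord, which has $\lambda>0$ and $W/L=v$. By Lemma \ref{even}, $G(v')<G(v)$ for all $v'<v$ close to $v$. The same argument applies at every point where $G<1$. So, for any $v_0\in(0,v)$, the minimum of $G$ on $[v_0,v]$ can only be attained at $v_0$, and therefore $G(v_0)<1$.

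By Lemma \ref{num}$(a)$, $G(\Phi(-\frac14))=1$. For $v=\Phi(-0.53)$ we have $v/I(v)=0.8597\ldots<w_\infty$ by Lemma \ref{num}$(b)$, so the choice $\ell=\lambda_\infty u$ gives $G(v)<1$. We conclude that $\{G<1\}=(0,v^\star)$ for some $v^\star$ with $\Phi(-0.53)<v^\star\le\Phi(-\frac14)$. We set $T_\star:=1/I(v^\star)$. Then
\[
 2.58<\frac1{\varphi(1/4)}\le T_\star<\frac1{\varphi(0.53)}<2.89 .
\]

If $T>T_\star$ then $v_c(T)<v^\star$, so $\I_T(v_c)<I(v_c)=1/T$. By Theorem \ref{milman}, $v_h<v_c<v_v$. If in addition $T\le\pi$ then $v_h(T)\ge v_h(\pi)=v_*$. This proves $(b)$.

Now let $\sqrt{2\pi}<T<T_\star$, and take $v\in[v^\star,v_c(T))$. Then $T':=1/I(v)>T$ and $G(v)=1$. Hence $\I_T(v)\ge\I_{T'}(v)=I(v)$, and so $\I_T(v)=I(v)<1/T$. By Theorem \ref{milman}, $v\le v_h$. Thus $\I_T=I$ on $(0,v_c]$. Since $\I_T$ is non-decreasing on $(0,\frac12]$, it equals $1/T$ on $[v_c,\frac12]$. So $\I_T=\min\{I,1/T\}$, and by continuity the same holds for $T=T_\star$. Theorem \ref{milman} then gives $v_h=v_v=v_c$, which proves $(a)$.

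Finally we prove $(d)$. Let $v\le\frac12$. By \eqref{formula} and the symmetry of $J$, we have $\I_T(v)=1/T$ if and only if
\[
 J(c,\lambda)+cT+\lambda Tv\ge1\qquad\text{for all } c,\lambda\ge0 .
\]
For $\lambda=0$ this condition does not depend on $v$, and it holds because $\I_T(\frac12)=1/T$. The conditions with $\lambda>0$ say that $Tv$ is at least the supremum in \eqref{vv}. This proves \eqref{vv}. In particular $w(T):=Tv_v(T)$ is convex and non-increasing.

Taking $\lambda=\lambda_\infty$ in \eqref{vv} and using \eqref{grad}, we get
\begin{equation}\label{lower}
 \lambda_\infty\bigl(w(T)-w_\infty\bigr)\ge\int_0^c\bigl(L(s,\lambda_\infty)-T\bigr)\,ds\qquad\text{for } 0<c<c_0(\lambda_\infty).
\end{equation}
By Lemma \ref{outer}$(a)$ the right-hand side is positive for small $c$, so $w(T)>w_\infty$. More precisely, there is a constant $A$ with the following property for large $T$: if $\log\log\frac1c=2T/\lambda_\infty+A$, then $L(s,\lambda_\infty)\ge T+1$ on $(0,c]$. Then \eqref{lower} gives $w(T)-w_\infty\ge c/\lambda_\infty$.

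For the opposite estimate let $T>\pi$. Applying Lemma \ref{compact} with $v_i\uparrow v_v$, we obtain an optimal chord $(c_T,\lambda_T)$ for $(T,v_v)$. It satisfies
\[
 L=T,\qquad W=w(T),\qquad J(c_T,\lambda_T)+c_TT+\lambda_Tw(T)=1 .
\]
Hence $c_T\le1/T$ and $0<\lambda_T\le1/w_\infty$. Since $W>w_\infty$, Lemma \ref{outer}$(b)$ shows that $\lambda_T$ stays away from $0$ as $T\to\infty$. Moreover $w_\infty<w(T)\le(1-J(c_T,\lambda_T))/\lambda_T$, so every limit point $\lambda$ of $\lambda_T$ satisfies $g(\lambda)\ge w_\infty$. By Lemma \ref{cheb}, $\lambda_T\to\lambda_\infty$, and then $w(T)\to w_\infty$. A convex non-increasing function that never reaches its limit is strictly decreasing, so $w$ is strictly decreasing.

Since $\lambda_Tw_\infty\ge1-j(\lambda_T)$, Lemma \ref{outer}$(a)$ gives, for large $T$,
\[
 \lambda_T\bigl(w(T)-w_\infty\bigr)\le j(\lambda_T)-J(c_T,\lambda_T)=\int_0^{c_T}L(s,\lambda_T)\,ds\le\sqrt{c_T}.
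\]
The same lemma, applied to $L(c_T,\lambda_T)=T$, gives $\log\log\frac1{c_T}=2T/\lambda_T+O(1)$. Combining the two estimates,
\[
 \frac{2T}{\lambda_T}-O(1)\le\log\log\frac1{w(T)-w_\infty}\le\frac{2T}{\lambda_\infty}+O(1).
\]
Dividing by $T$ and letting $T\to\infty$ completes the proof.
\end{proof}

\begin{rem}
The proof also shows how the unduloids are born. If $T_\star<T<\pi$, Lemma \ref{compact} with $v_i\downarrow v_h$ produces an unduloid that ties with the horizontal half-space at $v_h$. So the shape of the minimizer jumps there. If $T=\pi$, the tangent is the only optimal element at $v_*$. So the minimizing unduloids flatten to the horizontal half-space as $v\downarrow\Phi(-\sqrt3)$.
\end{rem}

We end with two points that our arguments leave open. First, we do not prove that the minimizing unduloid of a given volume $v\in(v_h,v_v)$ is unique. By Proposition \ref{dual} this is a question about the convex envelope of $J$. It involves the Hessian determinant of $J$, which is quadratic in the Abel integrals, so the linear operators used above do not act on it. Second, $T_\star$ is characterized exactly by the function $G$, but our enclosure of it is rough. The main loss is in Lemma \ref{num}$(a)$, where the comparison is made before applying $\F$. A quadrature without error control suggests that $\lambda_\infty\approx0.39$, $w_\infty\approx0.87$ and $T_\star\approx2.86$. We do not claim these three values as proved.

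\end{document}
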